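# The complexity of counting temporal logics on flat structures, and of Presburger arithmetic with counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decker, Habermehl, Leucker, Sangnier and Thoma proved that several counting temporal logics have decidable model checking on flat Kripke structures, and left the complexity open. We lower their bound for frequency LTL from NEXP to PSPACE ∩ NTIME($n^{O(\log n)}$). The exponent $\log n$ is optimal under the nondeterministic exponential time hypothesis. For frequency CTL\* we lower the bound from EXPSPACE to PSPACE. We also prove that their logics CLTL, CCTL and CCTL\* have TOWER-complete model checking. This follows from a result of independent interest: Presburger arithmetic with the unary counting quantifier is not elementary.

## 1. Previous and new results

A Kripke structure is *flat* if each state lies on at most one simple cycle. The logic fLTL has Boolean connectives, the next operator $X$, and the frequency until $\varphi\,U^{a/b}\psi$, where $0\le a/b\le 1$ and $a,b$ are written in binary. This formula holds at position $i$ if there is $j\ge i$ such that $\psi$ holds at $j$ and $\varphi$ holds at no fewer than $(a/b)(j-i)$ positions of $[i,j)$. The ordinary until is $U=U^1$. The logic fCTL\* adds path quantifiers.

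As in [1], model checking asks whether some run satisfies the formula. We write $n$ for the input length. Formulas are syntax trees unless we say that they are DAGs, in which subformulas may be shared.

PH is first-order logic over $(\mathbb N,+,\le)$ with the quantifier $\exists^{=x}y\,\varphi$, meaning "exactly $x$ values of $y$ satisfy $\varphi$". Here $x$ is a variable.

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$. TOWER consists of the problems decidable in time $\mathrm{tow}(f(n))$ for an elementary function $f$. Completeness for it is under elementary reductions [9].

### Previous results

To my knowledge, the best previous bounds are these.

* On flat Kripke structures, model checking is in NEXP for fLTL and in EXPSPACE for fCTL\* [1]. Both problems are NP-hard [8]. The authors of [1] ask for the precise complexity, and suggest that fixing the nesting depth of frequency operators should help.
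* Decker and Pirogov [2] extended the NEXP bound to flat counter systems and to a more general counting until. We call their logic cLTL and recall it in Section 3.
* The logics CLTL, CCTL and CCTL\* of [1] count from positions stored in variables. The first two are fragments of the third. By [1, §5], flat model checking of CCTL\* reduces to PH in polynomial time. Conversely, PH reduces in exponential time to model checking CLTL, and also CCTL, on a one-state structure.
* PH is decidable [5, 6]. Chistikov, Haase and Mansutti [3] give the time bound $\mathrm{tow}(O(n))$. The only known lower bound was the elementary one inherited from Presburger arithmetic [7]. Whether PH is elementary is called "wide open" in [3]; see also [4].

### New results

**Theorem 1.** PH is TOWER-complete. For some $\varepsilon>0$ it is not decidable in time $\mathrm{tow}(\lfloor\varepsilon n\rfloor)$. Model checking CLTL, CCTL and CCTL\* on flat Kripke structures is TOWER-complete, and is hard already on a one-state structure.

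**Theorem 2.** The following hold for model checking on flat Kripke structures.

* **(a)** fLTL and fCTL\* are in PSPACE, even for DAG formulas.
* **(b)** fLTL is in NTIME($n^{O(\log n)}$).
* **(c)** fLTL is NP-complete under any fixed bound on the length of simple cycles. It is also NP-complete under any fixed bound on the nesting depth of operators $U^r$ with $r<1$.
* **(d)** Truth of a quantified Boolean formula with $N$ variables and matrix $\theta$ reduces to fLTL model checking in time $2^{O(\sqrt N)}|\theta|^{O(1)}$.
* **(e)** For DAG formulas, fLTL and fCTL\* are PSPACE-complete, already on a fixed structure with six states.

**Theorem 3.** Model checking cLTL on flat counter systems is in NTIME($n^{O(\log n)}$).

By (d), a nondeterministic $n^{o(\log n)}$ algorithm for fLTL would decide unsatisfiability of 3-CNF formulas in nondeterministic time $2^{o(N)}$. This would refute the nondeterministic exponential time hypothesis (NETH; see [10]). So under NETH the bound (b) is optimal, and the problem is not in NP.

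I do not claim that fLTL with tree formulas is complete for a standard class. By (b), it is not PSPACE-hard unless PSPACE ⊆ NTIME($n^{O(\log n)}$). By (a), an unconditional proof that it lies outside NP would separate NP from PSPACE.

## 2. Proof of Theorem 1

The upper bounds follow from [3] and the reduction in [1]. By the converse reduction in [1], it suffices to prove the lower bounds for PH.

If the multiples of $M$ are definable, counting lets us multiply an *arbitrary* number by any $y\le M$. Hence the multiples of $\mathrm{lcm}(1,\dots,M)$ are definable, and the step can be repeated. Least common multiples of densities were identified in [3] as the source of the blow-up in their algorithm. The construction shows that this blow-up is unavoidable.

Let $M_0=7$ and $M_{k+1}=\mathrm{lcm}(1,\dots,M_k)$. Since $\mathrm{lcm}(1,\dots,M)\ge 2^M$ for $M\ge7$ [11], we have $M_k\ge\mathrm{tow}(k)$.

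**Lemma 4.** In time polynomial in $k$ one can construct PH formulas $D_k$ and $P_k$ of length $O(k)$ such that

$$D_k(u)\iff M_k\mid u,$$

$$P_k(x,y,r,e)\iff e=\lceil y/M_k\rceil\ \text{ and }\ r=x\cdot\min(y,M_k).$$

*Proof.* Let $D_0(u)$ be $\exists x\,(u=7x)$. Given $D_k$, write $M=M_k$ and put

$$C_k(a,b,c):=\exists^{=c}z\,\big(z<b\wedge\exists u\,(D_k(u)\wedge u\le z<u+a)\big).$$

This says that $c=f(a,b)$, where $f(a,b)=|\{z<b: z\bmod M<a\}|$. The function $f$ has three properties:

* $f(1,y)=\lceil y/M\rceil$.
* The equations $f(1,w)=x$ and $f(1,w+1)=x+1$ hold together exactly when $w=xM$.
* $f(y,xM)=x\min(y,M)$.

We can therefore take

$$P_k(x,y,r,e):=\exists w\,\forall a,b,c\,\Big[(a,b,c)\in\{(1,y,e),(1,w,x),(1,w{+}1,x{+}1),(y,w,r)\}\to C_k(a,b,c)\Big].$$

Membership abbreviates a Boolean combination of equalities. This device for writing $C_k$ only once is from [12]. Now put

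$$D_{k+1}(u):=\forall y\,\exists x,r,e\,\big(P_k(x,y,r,e)\wedge(e=1\to r=u)\big).$$

If $1\le y\le M$, then $e=1$ and the condition on $y$ says that $y\mid u$. For other $y$ we have $e\ne1$, and the condition holds trivially. So $D_{k+1}$ defines the multiples of $M_{k+1}$.

The formula $D_{k+1}$ consists of one copy of $D_k$ and a constant number of other symbols. The same ten variables are reused at every level. ∎

In particular, $P_k(x,y,r,1)$ says that $1\le y\le M_k$ and $r=xy$. So we can express multiplication by, and remainder modulo, any number in $[1,M_k]$.

The rest is a standard encoding by Gödel's β-function. Fix a deterministic one-tape machine $Z$. It accepts an input of length $n$ exactly when, for some $T>n$, there is an accepting $T\times T$ computation table. Its entries lie in a fixed set $[0,g)$, its first row is the initial configuration, consecutive rows obey a fixed local rule, and an accepting state occurs. Any $T>n$ exceeding the running time will do.

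Using $P_{k+3}$, write a sentence asserting that there are $T>n$, $b\ge1$ and $\alpha$ such that $1+T^2b\le M_{k+3}$ and

$$A(i,j)=\alpha\bmod\big(1+(iT+j+1)b\big)\qquad(0\le i,j<T)$$

is an accepting table.

Every product needed here has a factor in $[1,M_{k+3}]$. A constant number of copies of $P_{k+3}$ suffices. The first row is described in length $O(n)$ by stepping through the input with two alternately reused variables. So the sentence has length $O(k+n)$.

If the sentence is true, $Z$ accepts. Conversely, suppose that $Z$ accepts in fewer than $T=\mathrm{tow}(k)$ steps, where $T>n$. Take $b=(gT^2)!$. The moduli $1+hb$, for $1\le h\le T^2$, are pairwise coprime and exceed $g$. Once $k$ exceeds a constant depending on $Z$, they are at most $\mathrm{tow}(k+3)$. The Chinese remainder theorem supplies $\alpha$, so the sentence is true.

Taking $k$ to be an elementary function of $n$ gives TOWER-hardness.

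By the time hierarchy theorem, some language is decidable on one tape in time $\mathrm{tow}(O(n))$ but is not decidable in time $O(\mathrm{tow}(n))$. It reduces in polynomial time to PH sentences of length $O(n)$. This gives the stated time lower bound and proves Theorem 1. ∎

## 3. Labelled runs

The framework of this section is adapted from earlier work. Path schemas are used in [13]. Monotonicity along a loop, checking its first and last iterations, and encoding labellings by linear constraints appear in [1, 2]. We prove the versions we need, since the size of the coefficients matters later.

### 3.1 The logic cLTL

On infinite words $\rho$ over a finite alphabet $\Sigma$, consider the formulas

$$A,\qquad [g\ge c],\qquad\neg\varphi,\qquad\varphi\wedge\psi,\qquad X\varphi,\qquad\varphi\,U_{[a_1\varphi_1+\dots+a_r\varphi_r\ge c]}\,\psi .$$

Here $A\subseteq\Sigma$ tests the current letter, $g:\Sigma\to\mathbb Z$, and $a_h,c\in\mathbb Z$. The *counter atom* $[g\ge c]$ holds at $i$ if $\sum_{j<i}g(\rho_j)\ge c$. The *arguments* of a formula are its immediate subformulas; for an until these are $\varphi,\psi,\varphi_1,\dots,\varphi_r$. We write $\varphi(i)\in\{0,1\}$ for the truth value at $i$.

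For an until formula, define

$$w(i)=\sum_h a_h\varphi_h(i),\qquad B(i)=\sum_{j<i}w(j).$$

Call $j\ge i$ a *candidate* for $i$ if $\psi$ holds at $j$ and $\varphi$ holds throughout $[i,j)$. Put

$$V(i)=\sup\{B(j)-B(i): j\text{ is a candidate for }i\}\in\mathbb Z\cup\{\pm\infty\}.$$

The until holds at $i$ if and only if $V(i)\ge c$. We have $V(i)=f_i(V(i+1))$, where $f_i(z)$ is the maximum of these two quantities:

* $0$ if $\psi(i)=1$, and $-\infty$ otherwise;
* $w(i)+z$ if $\varphi(i)=1$, and $-\infty$ otherwise.

The following property is immediate.

> **(M)** The value $f_i(z)$ depends only on $z$ and on the truth values of the arguments at $i$. It is nondecreasing in $z$. It is monotone in the truth value of each argument, in a direction fixed by the operator.

The logic fLTL is a fragment without counter atoms, since $\varphi\,U^{a/b}\psi$ is $\top\,U_{[b\varphi-a\top\ge0]}\,\psi$.

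A *counter system* [2] has integer counters that start at zero. Each transition adds a constant vector and then tests linear inequalities. The system is flat if each state lies on at most one simple cycle of transitions. Formulas may test state labels and linear inequalities on the counters.

Take $\Sigma$ to be the set of transitions. Every linear inequality on the counters is then a counter atom. We enforce the guards by conjoining $G(\delta\to X\,\mathrm{guard}_\delta)$ for each transition $\delta$, where $G$ means "always". This is a polynomial translation.

Thus Theorems 2(b) and 3 both ask whether some infinite path from the initial state of a flat graph satisfies a cLTL formula $\Phi$. We call such paths runs.

We use the following parameters:

* $\ell$ is the number of nodes of $\Phi$;
* $p$ is the maximum length of a simple cycle;
* $W\ge1$ bounds every $|c|$, $|g(\cdot)|$ and $\sum_h|a_h|$ in $\Phi$.

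The numbers $\ell$, $p$ and $\log W$ are polynomial in $n$.

### 3.2 Descriptions

Each strongly connected component of a flat graph is a single vertex or a chordless cycle. So every run has the form

$$\rho=v_1^{e_1}\cdots v_k^{e_k}\,v_{k+1}^{\omega},\qquad 1\le|v_i|\le p,\quad e_i\ge1,\quad k=O(n).\tag{1}$$

We may assume that all subformulas have period $|v_{k+1}|$ on the last factor. Indeed, at a fixed offset in $v_{k+1}$, the sum in a counter atom is an affine function of the iteration number. Its truth value is therefore eventually constant. Move enough copies of $v_{k+1}$ into one new finite factor. Then all atoms, and hence all subformulas, are periodic on what remains.

A *description* is an expression

$$x_1^{m_1}\cdots x_s^{m_s}\,x_{s+1}^\omega,\qquad 1\le|x_j|\le p,\quad m_j\ge1,$$

in which each letter of each $x_j$ is labelled by a set of subformulas of $\Phi$. Its factors are called *blocks*. Within a block, $(t,o)$ is the position at offset $o$ of iteration $t$, both counted from $0$.

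A description is *correct* if every position is labelled by exactly the subformulas true there. Its *shape* consists of the words $x_j$ and the numbers $\min(m_j,3)$. Whether the underlying word is a run depends only on the shape.

The *canonical description* of (1) is obtained by labelling $\rho$ correctly, and cutting each $v_i^{e_i}$ between any two consecutive iterations whose labels differ.

**Lemma 5.** Suppose that, in a finite block, the truth values of the arguments of $\chi$ at $(t,o)$ do not depend on $t$. Then for each $o$, the value $\chi(t,o)$ is monotone in $t$.

*Proof.* Letter tests and Boolean combinations are constant in $t$. A formula $X\varphi$ is constant except possibly in the last iteration. The sum in a counter atom is affine in $t$.

For an until, (M) gives $V(t,o)=F_o(V(t+1,o))$, where $F_o$ is nondecreasing and independent of $t$. Every orbit of a nondecreasing map on a linear order is monotone. ∎

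From now on, the *coefficients* of an affine form include its constant term.

**Lemma 6.** From a shape one can compute, in polynomial time, a Boolean combination $\Gamma(m_1,\dots,m_s)$ of linear inequalities such that a description of that shape is correct if and only if $\Gamma$ holds. All coefficients are integers of absolute value at most $5pW$.

*Proof.* For each subformula $\chi$ we give a condition which says that the $\chi$-labels are right, assuming that the labels of its arguments are right. By induction on subformulas, the conjunction of these conditions is the required $\Gamma$.

For letter tests, Boolean connectives and $X$, the condition depends only on the shape. Counter atoms and untils remain.

Call a position *outer* if it lies in the first iteration of a block or in the last iteration of a finite block. Call it *marked* if it is outer or lies in a second iteration. The shape determines the list of marked positions, with their order and labels.

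By Lemma 5, in a finite block it suffices to check the outer positions. The same is true of an until in the infinite block, because its arguments are periodic there. For a counter atom in the infinite block, we must also check that the total $g$-weight of $x_{s+1}$ is $\ge0$ if some offset carries the label, and $\le0$ if some offset does not. That check depends only on the shape.

Write $w(x)$ for the total weight of a labelled word $x$. If $j=(t,o)$ is a marked position of block $h$, then

$$B(j)=\sum_{h'<h}m_{h'}w(x_{h'})+t\,w(x_h)+w(\text{first $o$ letters of }x_h),\tag{2}$$

with $t\in\{0,1,m_h-1\}$. This is an affine form in the exponents, with coefficients bounded by $2pW$. The same holds with $g$ in place of $w$, which settles counter atoms.

Now consider an until and an outer position $i$. If $\varphi$ holds everywhere from $i$ on, $\psi$ occurs in $x_{s+1}$, and $w(x_{s+1})>0$, then $V(i)=+\infty$. We claim that otherwise $V(i)$ is the maximum of $B(j)-B(i)$ over the *marked* candidates $j$, with $\max\emptyset=-\infty$.

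Consider the candidates with a given block and offset. The earliest of them is the first position $\ge i$ with that block and offset. It is marked, because $i$ is outer.

If there is a second candidate, then $\varphi$ holds during a full period, and hence throughout the block. So all later positions of the block with that offset are candidates, and $B$ is affine along them. In a finite block the maximum is attained at the earliest or the last of them. In the infinite block we must have $w(x_{s+1})\le0$, so it is attained at the earliest. This proves the claim.

The first position $\ge i$ where $\varphi$ fails, if there is one, is also the first position $\ge i$ with its block and offset. So it is marked. Hence the shape determines which of the two cases applies, and which marked positions are candidates.

Thus $\chi(i)$ is either true outright or is a disjunction of inequalities $B(j)-B(i)\ge c$. By (2), their coefficients are bounded by $5pW$. ∎

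We use a standard result on integer programming [14, §17.1]. If a system of integer linear inequalities in $d$ variables, with coefficients bounded by $H$, has an integer solution, then it has one of bit length polynomial in $d$ and $\log H$. The bound does not depend on the number of inequalities. Applying it to all such inequalities that a given vector satisfies yields the following.

**Fact 7.** For $u\in\mathbb N^d$ and $H\ge2$, there is $u'\in\mathbb N^d$ of bit length polynomial in $d$ and $\log H$ with this property: every integer affine form with coefficients bounded by $H$ has the same sign (negative, zero or positive) at $u$ and at $u'$.

## 4. Quasi-polynomially many blocks

Applying Lemma 5 to one subformula after another gives only an exponential bound on the number of blocks. We count sign alternations instead. An operator passes on the alternations of its largest argument without multiplying them. Only the smaller arguments cost a factor, and a branch of the syntax tree enters a smaller argument at most $\log_2\ell$ times.

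**Lemma 8.** If $\Phi$ is a tree, the canonical description has at most $k\,(1+2p\,\ell^{\,3+\log_2p})$ finite blocks.

*Proof.* Fix a finite factor $v^e$ of (1). Let $L=|v|$, and let $J$ be the interval of positions of this factor outside its last iteration. For $i\in J$ put

$$\delta_\varphi(i)=\varphi(i+L)-\varphi(i)\in\{-1,0,1\}.$$

Let $\mathrm{ch}(\varphi)$ be the number of nonzero entries of $\delta_\varphi$. Let $\mathrm{alt}(\varphi)$ be the greatest length of a subsequence of nonzero entries with alternating signs.

Within one residue class modulo $L$, the entries are the successive differences of a 0/1 sequence. So the nonzero ones alternate, and

$$\mathrm{ch}(\varphi)\le p\cdot\mathrm{alt}(\varphi).\tag{3}$$

Letter tests have $\mathrm{alt}=0$. Counter atoms have $\mathrm{alt}\le1$, since their sum changes by the same amount from $i$ to $i+L$ for all $i\in J$. Also $\mathrm{alt}(\neg\varphi)=\mathrm{alt}(\varphi)$ and $\mathrm{alt}(X\varphi)\le\mathrm{alt}(\varphi)+1$.

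We claim that if $\chi$ has arguments $\eta_0,\dots,\eta_r$, listed in any order, then

$$\mathrm{alt}(\chi)\le\mathrm{alt}(\eta_0)+2+2\sum_{h\ge1}\mathrm{ch}(\eta_h).\tag{4}$$

For $\neg$ and $X$ we have just seen this. Call $i\in J$ *exceptional* if it is the last element of $J$, or if $\delta_{\eta_h}(i)\ne0$ for some $h\ge1$. The number $E$ of exceptional positions is at most $1+\sum_{h\ge1}\mathrm{ch}(\eta_h)$.

Suppose that $\chi$ is an until. Let $\sigma(i)$ be $1$, $0$ or $-1$ according as $V(i+L)$ is greater than, equal to, or less than $V(i)$. If $\delta_\chi(i)\neq0$, then $\delta_\chi(i)=\sigma(i)$. Let $\epsilon=\pm1$ be the direction in which $f_i$ depends on $\eta_0$. For nonexceptional $i$, property (M) gives

$$\sigma(i)\ne0\ \Longrightarrow\ \sigma(i)=\sigma(i+1)\ \text{ or }\ \sigma(i)=\epsilon\,\delta_{\eta_0}(i).\tag{5}$$

Indeed, if $\sigma(i+1)\le0$ and $\epsilon\delta_{\eta_0}(i)\le0$, then $V(i+L)\le V(i)$. The opposite sign is symmetric.

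Take a longest alternating subsequence of $\delta_\chi$. Move each of its positions to the right end of the maximal interval of constant $\sigma$ that contains it. The positions stay distinct and in order, and their $\sigma$-values still alternate. By (5), each new position $i$ is exceptional or satisfies $\sigma(i)=\epsilon\delta_{\eta_0}(i)$.

Deleting an entry of an alternating sequence, together with one neighbour if necessary, leaves an alternating sequence. Remove the exceptional positions in this way. This gives $\mathrm{alt}(\eta_0)\ge\mathrm{alt}(\chi)-2E$, which is (4).

If $\chi$ is a conjunction, then at every nonexceptional position $\delta_\chi$ equals $0$ or $\delta_{\eta_0}$. The same deletion proves (4).

Let $\gamma=\log_2(2p)$, and let $\|\chi\|$ be the number of nodes of $\chi$. We show by induction that

$$\mathrm{alt}(\chi)\le2\|\chi\|^{1+\gamma}.$$

This holds for atoms. Otherwise choose $\eta_0$ to be a largest argument. For $h\ge1$ we have $\|\eta_h\|\le\|\chi\|/2$, so $2p\|\eta_h\|^\gamma\le\|\chi\|^\gamma$. By (3) and (4),

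$$\mathrm{alt}(\chi)\le2\|\eta_0\|^{1+\gamma}+2+4p\sum_{h\ge1}\|\eta_h\|^{1+\gamma}\le2\|\chi\|^\gamma\Big(1+\sum_{h\ge0}\|\eta_h\|\Big)=2\|\chi\|^{1+\gamma}.$$

The number of cuts in $v^e$ is therefore at most $\sum_\chi\mathrm{ch}(\chi)\le2p\,\ell^{2+\gamma}=2p\,\ell^{3+\log_2p}$. ∎

**Proof of Theorems 2(b) and 3.** Guess a shape whose number $s$ of finite blocks obeys the bound of Lemma 8. Check that it describes a run and that its first letter is labelled by $\Phi$. Guess exponents of bit length polynomial in $s+n$, and check that they fit the shape and satisfy $\Gamma$.

Lemma 6 gives soundness. For completeness, take the canonical description of a satisfying run, and apply Fact 7 to its exponents with $H=5pW$. This preserves the shape and $\Gamma$.

The running time is polynomial in $s+n$, which is $n^{O(1+\log p)}\le n^{O(\log n)}$. ∎

**Proof of Theorem 2(c).** For fixed $p$, the algorithm above runs in polynomial time.

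Now let $d$ bound the nesting depth of the operators $U^r$ with $r<1$. It suffices to bound $s$ by a polynomial. Starting from (1), add the labels in $2d+1$ alternating rounds, cutting blocks as required.

In each of $d$ rounds, add the frequency untils whose arguments are already labelled. By Lemma 5, each block receives at most $p\ell$ cuts.

In each of the other $d+1$ rounds, add all subformulas built from labelled ones by Boolean connectives, $X$ and ordinary $U$. Here we use the usual stuttering argument [15]. If the arguments of such an operator agree on the first $m'$ iterations of a block, its truth values agree on the first $m'-1$.

This is clear for Boolean connectives and $X$. For $\varphi\,U\psi$ there are two cases. If no position of those $m'$ iterations satisfies $\psi\vee\neg\varphi$, the truth value is constant on them. Otherwise it is decided by the next such position, which is less than one period away. So in these rounds each block receives at most $\ell$ cuts.

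Hence $s\le k(\ell+1)^{d+1}(p\ell+1)^d$.

For NP-hardness use the reduction from SAT of [16]. A chain of diamonds ending in a self-loop chooses an assignment, and each variable $x$ of the Boolean formula is replaced by $\top\,U\,x$. Here $p=1$ and $d=0$. ∎

## 5. Polynomial space

Section 4 gives exponents with quasi-polynomially many bits. To obtain polynomially many, we express all block lengths in terms of only $k$ parameters.

**Lemma 9.** Let $\Phi$ be an fLTL formula, possibly a DAG. If some run satisfies $\Phi$, then so does a run of the form (1) whose exponents have bit length polynomial in $n$.

*Proof.* Fix a satisfying run (1). List the subformulas as $\chi_1,\dots,\chi_\ell$, with each formula after its arguments.

Stage $0$ is the factorisation (1). Stage $h$ is obtained from stage $h-1$ by adding the labels for $\chi_h$ and cutting between consecutive iterations on which they differ. Stage $\ell$ is the canonical description. By Lemma 5, every stage has at most $S=k(p+1)^\ell$ finite blocks.

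Let $Q$ be the product of all nonzero numbers $|bi-aj|$, where $a/b$ is a ratio in $\Phi$ and $0\le i\le j\le p$. Then $Q$ has polynomial bit length. For every until in $\Phi$, the weight of one iteration of any block is either zero or a divisor of $Q$.

Write $e_i=Q^\ell u_i+r_i$ with $0\le r_i<Q^\ell$, and let $u=(u_1,\dots,u_k)$. An *$h$-form* is an integer affine form in $k$ variables whose nonconstant coefficients are divisible by $Q^{\ell-h}$. Put

$$R=3pW(S+1),\qquad H_h=Q^\ell(2R)^h.$$

**Claim.** Every exponent at stage $h$ is the value at $u$ of an $h$-form with coefficients bounded by $H_h$.

This holds for $h=0$. For the inductive step, let $x^m$ be a block of stage $h-1$. Call $t$ a *cut point* if $t\in\{0,m\}$ or if the block is cut between iterations $t-1$ and $t$. The new exponents are differences of cut points. So it suffices to express each cut point by an $h$-form with coefficients bounded by $RH_{h-1}$.

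For $t\in\{0,m-1,m\}$ this follows from the induction hypothesis. Let $1\le t\le m-2$. Only an until $\chi_h=\varphi\,U^{a/b}\psi$ can cause such a cut. For some offset $o$ we then have

$$\{i,i'\}=\{(t-1,o),(t,o)\},$$

with $\chi_h$ true at $i$ and false at $i'$.

Let $Y$ be the set of $\psi$-positions in the last iteration of this block or in later blocks. Choose a $\psi$-position $j\ge i$ with $B(j)\ge B(i)$. If $j\notin Y$, we can shift the interval $[i,j]$ by $i'-i=\pm|x|$ without leaving the block. That would make $\chi_h$ true at $i'$. Hence $j\in Y$.

All of $Y$ lies after $i'$, where $\chi_h$ is false. So $M=\max_{j\in Y}B(j)$ exists, and

$$B(i)\le M<B(i').$$

In particular, $d=w(x)$ is nonzero. Both $i$ and $i'$ are within distance $p$ of $(t,0)$, so $|M-B(t,0)|\le pW$. Since $B(t,0)=B(0,0)+td$, we obtain

$$td=M-B(0,0)+\xi\qquad\text{for an integer }\xi\text{ with }|\xi|\le pW.\tag{6}$$

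The function $B$ is affine along each offset of each block of stage $h-1$. So $M$ is attained at an outer position. As in (2), the right side of (6) is then an affine form in the exponents of stage $h-1$, with coefficients bounded by $3pW$.

Substitute the forms given by the induction hypothesis. We get $td=\lambda(u)$ for an $(h-1)$-form $\lambda$ with coefficients bounded by $RH_{h-1}$.

Now $d$ divides $Q$, so it divides the nonconstant coefficients of $\lambda$. It also divides $\lambda(u)$, and hence the constant term. Therefore $\lambda/d$ is an $h$-form with value $t$ at $u$. This proves the claim.

Write the canonical exponents as $m_j=\lambda_j(u)$, using the claim for $h=\ell$. Apply Fact 7 to $u$ with $H=5pW(S+1)H_\ell$. Both $k$ and $\log H$ are polynomial in $n$, so the resulting $u'$ has polynomial bit length. Put $m'_j=\lambda_j(u')$.

Every integer affine form with coefficients bounded by $5pW$ has the same sign at $m$ and at $m'$. This includes $m_j-1$, $m_j-2$ and $m_j-3$. So the $m'_j$ are positive and give the same shape. It also includes all the forms in $\Gamma$.

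By Lemma 6, the description with exponents $m'$ is correct. Its underlying word is a run satisfying $\Phi$. That run has the form (1) with the same words $v_i$, and each of its exponents is a sum of at most $S$ numbers $m'_j$. These sums have polynomial bit length. ∎

**Proof of Theorem 2(a).** For fLTL, guess a run as in Lemma 9. Let $T$ be the length of its finite part and $L$ the length of its final period. From position $T$ on, truth values have period $L$. So it suffices to evaluate formulas at positions $i<T+L$, reducing later positions by multiples of $L$. These positions have polynomial bit length, and the letter at a position is computable in polynomial time.

Evaluate formulas recursively. The formula $\varphi\,U^{a/b}\psi$ holds at $i<T+L$ exactly when one of the following is true:

* The final period contains a $\psi$-position and has positive weight.
* Some $\psi$-position $j\in[i,T+2L)$ satisfies $B(j)\ge B(i)$.

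Indeed, if the final weight is nonpositive, any later witness can be moved back by $L$.

Both conditions can be checked by a loop that stores one position and one sum, and makes recursive calls for $\varphi$ and $\psi$. The recursion depth is at most $\ell$, so the space is polynomial. Savitch's theorem removes the guess.

In fCTL\*, the truth of a path-quantified formula $E\varphi$ depends only on the current state. Process such subformulas from the inside out. Evaluate each at every state by the fLTL algorithm, and replace it by a fresh proposition. This takes polynomially many calls, each in polynomial space. ∎

## 6. Lower bounds for fLTL

We build a counter on a single loop. Each level of nesting produces one base-$q$ digit and multiplies the formula size only by a constant.

### 6.1 The structure

Let $q=2^\kappa$ and $N=\kappa m$, where $\kappa,m\ge1$. The structure $K_q$ has an initial state, a cycle $0\to1\to\dots\to2q-1\to0$, and a sink with a self-loop. There are also edges from the initial state to $0$ and from $2q-1$ to the sink. This structure is flat. Its propositions are as follows.

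| Proposition | Holds at |
|---|---|
| $\mathit{start}$ | the initial state |
| $\mathit{end}$ | the sink |
| $z$ | state $0$ and the sink |
| $a$ | states $q,\dots,2q-1$ |
| $c_b$, for $0\le b<\kappa$ | states $e\in[1,q-1]$ whose bit $b$ is $1$ |

Put $T=q^m-1=2^N-1$ and $E=1+2qT$. The formula

$$\mathit{Len}=(\mathit{start}\ U^{1/E}\,\mathit{end})\wedge\neg(\mathit{start}\ U^{1/(E-1)}\,\mathit{end})$$

says that the sink is first reached at position $E$. It holds on exactly one run, the one that traverses the cycle $T$ times. We work on this run.

Put $\pi_t=E-2qt$ for $0\le t\le T$. The iterations of the cycle start at $\pi_T=1,\pi_{T-1},\dots,\pi_1$, and $\pi_0=E$. Thus $t$ counts down along the run.

### 6.2 The counter

Let $P_m=\mathit{end}$. For $j=m-1,\dots,0$, put

$$\Lambda_j=2q^{j+1},\qquad r_j=\frac12+\frac1{2(\Lambda_j-2)},$$

and define

$$\chi_j=a\ U^{r_j}P_{j+1},$$

$$\beta_{j,b}=(\neg a)\ U\ (c_b\wedge\neg\chi_j\wedge X\chi_j),$$

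$$P_j=\mathit{end}\vee\big(z\wedge(\beta_{j,0}\oplus X^{2q}\beta_{j,0})\big).$$

The exclusive or $\oplus$ is written out with $\wedge$ and $\neg$.

**Lemma 10.**

1. $P_j$ holds exactly at the positions $\ge E$ and at the positions $\pi_t$ with $q^j\mid t$.
2. $\beta_{j,b}$ holds at $\pi_t$ exactly when bit $j\kappa+b$ of $t$ is $1$.

*Proof.* Statement 1 holds for $j=m$. Assume it for $j+1$. We prove statement 2, and then statement 1, for $j$.

Let $t\ge1$ and $1\le e\le q$. Let $t'\in[1,q^{j+1}]$ be congruent to $t$ modulo $q^{j+1}$. The first $P_{j+1}$-position at or after $\pi_t+e$ is $\pi_{t-t'}$, at distance $\Delta=2qt'-e$. The number of $a$-positions in $[\pi_t+e,\pi_{t-t'})$ is $A=qt'$, so $2A-\Delta=e$.

The frequency condition $A\ge r_j\Delta$ is equivalent to

$$(2A-\Delta)(\Lambda_j-2)\ge\Delta.$$

For later $P_{j+1}$-positions, $\Delta$ is larger and $2A-\Delta$ is at most $e$. So only the first one matters, and

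$$\chi_j\text{ holds at }\pi_t+e\iff e(\Lambda_j-2)\ge2qt'-e\iff2q(eq^j-t')\ge e.$$

Since $0<e<2q$, this is equivalent to $eq^j>t'$. In other words, it is equivalent to $e>d$, where $d=\lfloor t'/q^j\rfloor\in[0,q]$.

At $\pi_t$, the until in $\beta_{j,b}$ can reach only the offsets $0,\dots,q$. The proposition $c_b$ restricts these to $1,\dots,q-1$. Among these offsets, $\neg\chi_j\wedge X\chi_j$ holds exactly at $e=d$. So $\beta_{j,b}$ holds at $\pi_t$ if and only if $1\le d\le q-1$ and bit $b$ of $d$ is $1$.

Since $d\bmod q$ is digit $j$ of $t$ in base $q$, statement 2 follows for $t\ge1$. At $\pi_0$ the formula $\beta_{j,b}$ is false, as required.

For $t\ge1$, it follows that $P_j$ holds at $\pi_t$ exactly when $\lfloor t/q^j\rfloor$ and $\lfloor(t-1)/q^j\rfloor$ have different parity. This happens exactly when $q^j\mid t$. At all other positions before $E$, both $z$ and $\mathit{end}$ are false. This proves statement 1. ∎

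### 6.3 Evaluating quantified Boolean formulas

We evaluate quantifiers along a path that lists all assignments. This idea is used for compressed paths by Markey and Schnoebelen [17].

Consider $\mathsf Q_{N-1}x_{N-1}\cdots\mathsf Q_0x_0\,\theta$. Write $\hat x_{j\kappa+b}$ for $\beta_{j,b}$, and put

$$O_h=z\wedge\bigwedge_{i<h}\hat x_i,\qquad Z_h=z\wedge\bigwedge_{i<h}\neg\hat x_i.$$

Let $\Theta_0$ be $\theta$ with each $x_i$ replaced by $\hat x_i$. Define

$$\Theta_{h+1}=\begin{cases}(\neg Z_{h+1})\ U\ (O_h\wedge\Theta_h)&\text{if }\mathsf Q_h=\exists,\\[2pt] \neg\big((\neg Z_{h+1})\ U\ (O_h\wedge\neg\Theta_h)\big)&\text{if }\mathsf Q_h=\forall.\end{cases}$$

We claim the following. If the lowest $h$ bits of $t$ are all $1$, then $\Theta_h$ holds at $\pi_t$ exactly when $\mathsf Q_{h-1}x_{h-1}\cdots\mathsf Q_0x_0\,\theta$ is true under the remaining bits of $t$.

For $h=0$ this is Lemma 10. Suppose that the lowest $h+1$ bits of $t$ are $1$. The first $Z_{h+1}$-position after $\pi_t$ is $\pi_{t-2^{h+1}+1}$. From $\pi_t$ up to and including that position, $O_h$ holds exactly at $\pi_t$ and $\pi_{t-2^h}$. These two positions give the two values of $x_h$, with the higher bits unchanged. The claim follows by induction.

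All bits of $T$ are $1$, and $\pi_T=1$. Hence the quantified formula is true if and only if some run of $K_q$ satisfies

$$\mathit{Len}\wedge X\Theta_N.$$

**Proof of Theorem 2(d).** All ratios have $O(N)$ bits. As a tree, $P_j$ consists of eight copies of $P_{j+1}$ and $O(q+N)$ further symbols. So each $\hat x_i$ has length $O(8^m(q+N))$. The final formula has length

$$O\big((|\theta|+N^2)\,8^m\,(q+N)\big).$$

Add dummy variables so that $N$ is a square, and take $\kappa=m=\sqrt N$. The structure and the formula can then be written in time $2^{O(\sqrt N)}|\theta|^{O(1)}$. ∎

**Proof of Theorem 2(e).** Take $q=2$ and $m=N$. The structure $K_2$ has six states. As a DAG, the formula has polynomial size and can be computed in polynomial time. This gives PSPACE-hardness, and Theorem 2(a) gives membership. ∎
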